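\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\supnorm}[1]{\left\|#1\right\|_{\infty}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\id}{id}

\title{Typical Lipschitz mappings of non-compact convex sets have no fixed points.}
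\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The typical non-expansive self-mapping of a closed, bounded, convex subset $C$ of a Banach space has exactly one fixed point. We determine what happens when a Lipschitz constant $k>1$ is allowed. If $C$ is not compact, the $k$-Lipschitz mappings having fixed points, or just approximate fixed points, form a nowhere dense set, which satisfies a porosity condition of power type. If $C$ is compact and not a point, the typical fixed point set is a Cantor set. The results extend to every concave modulus of continuity whose slope at zero exceeds one. On the unit ball of an infinite-dimensional Hilbert space, or of $L_p$ with $1<p<\infty$, we show moreover that the $k$-Lipschitz mappings in a dense open set have no periodic points, and that all their orbits are uniformly separated.
\end{abstract}

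\section{Introduction}
Let $C$ be a closed, bounded, convex, non-empty subset of a Banach space. A non-expansive mapping $C\to C$ may fail to have a fixed point, but this failure is rare. De Blasi and Myjak~\cite{DBM76} prove that the typical such mapping, in the sense of Baire category, has exactly one fixed point, and in \cite{DBM89} they show that the exceptions form a $\sigma$-porous set. Reich and Zaslavski~\cite{RZ} strengthen this by proving that the typical mapping is contractive in the sense of Rakotch. Later work describes the Lipschitz constants of typical mappings~\cite{BD,Dymond}, and treats unbounded domains~\cite{BRT} and general concave moduli of continuity~\cite{Ravasini}.

A second line of research concerns Lipschitz constants larger than one. Its central quantity is Goebel's~\cite{Goebel} \emph{minimal displacement}
\begin{equation*}
\disp(f):=\inf_{x\in C}\norm{f(x)-x}.
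\end{equation*}
If $C$ is compact, every continuous mapping $C\to C$ has a fixed point by Schauder's theorem. If $C$ is not compact, Klee~\cite{Klee} gives a continuous mapping without one. Following work of Nowak~\cite{Nowak} and of Benyamini and Sternfeld~\cite{BS} on balls, Lin and Sternfeld~\cite{LS} construct on every non-compact $C$ a Lipschitz mapping with $\disp(f)>0$. Averaging it with the identity brings its Lipschitz constant below any given $k>1$. These are individual examples, and they leave undecided whether such behaviour is the exception or the rule.

\begin{quest}\label{q:main}
Suppose that $k>1$ and that $C$ is not compact. Does the typical $k$-Lipschitz mapping $C\to C$ have a fixed point?
\end{quest}

We do not know of a place where this question is stated in print. To our knowledge it has been open for every $k>1$, even for the unit ball of $\ell_2$. The present paper answers it for all $C$ and $k$.

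We work in a setting which also includes H\"older mappings. A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$, not identically zero, with $\omega(0)=0$. Its \emph{slope} is $\kappa:=\lim_{t\to0}\omega(t)/t\in(0,\infty]$. We equip
\begin{equation*}
\mc{M}_\omega:=\set{f\colon C\to C\colon \norm{f(x)-f(y)}\le\omega(\norm{x-y})\text{ for all }x,y\in C}
\end{equation*}
with the supremum metric and write $\mc{M}_k$ when $\omega(t)=kt$. The set
\begin{equation*}
\mc{A}:=\set{f\in\mc{M}_\omega\colon \disp(f)=0}
\end{equation*}
contains every element of $\mc{M}_\omega$ which has a fixed point.

\begin{thm}\label{thm:main}
Suppose that $C$ is a closed, bounded, convex, non-compact subset of a Banach space $X$ and that $\omega$ has slope $\kappa>1$. Then $\mc{A}$ is closed and nowhere dense in $\mc{M}_\omega$. More precisely:
\begin{enumerate}[(a)]
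\item\label{main:a} $\mc{A}$ is $t^\theta$-lower porous whenever $0<\theta<\frac{\kappa-1}{\kappa+1}$, where the bound is read as $1$ if $\kappa=\infty$.
\item\label{main:b} If $X$ is a Hilbert space and $\omega(t)=kt$, then $\mc{A}$ is lower porous.
\end{enumerate}
\end{thm}

The porosity notions are recalled in Subsection~\ref{subsec:porous}. Theorem~\ref{thm:main} is the main step in the following description of typical fixed point sets, which covers every $C$ and every modulus.

\begin{thm}\label{thm:tri}
Suppose that $C$ is a closed, bounded, convex subset of a Banach space, with more than one point, and that $\omega$ has slope $\kappa$. For all $f$ in a residual subset of $\mc{M}_\omega$, the set of fixed points of $f$ is
\begin{enumerate}[(a)]
\item\label{tri:a} a single point, if $\kappa\le1$;
\item\label{tri:b} a Cantor set of Hausdorff dimension zero, if $\kappa>1$ and $C$ is compact;
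\item\label{tri:c} empty, if $\kappa>1$ and $C$ is not compact.
\end{enumerate}
\end{thm}

Part~\eqref{tri:a} is essentially the theorem of \cite{DBM76} and is included for comparison. The phenomenon in \eqref{tri:b} is familiar for typical continuous functions in finite dimensions; see for example \cite{DB}.

A mapping without fixed points may still have periodic points. In Hilbert spaces and $L_p$ spaces we can exclude all recurrence.

\begin{thm}\label{thm:dyn}
Let $1<p<\infty$ and $k>1$, let $E$ be a non-zero Banach space and let $C$ be the closed unit ball of $L_p((0,\infty);E)$. For every $f$ in a dense open subset of $\mc{M}_k$ there are $\delta>0$ and a function $V\colon C\to\R$ such that
\begin{equation}\label{eq:lyap}
V(x')\ge V(x)+1\qquad\text{whenever }x,x'\in C\text{ and }\norm{x'-f(x)}\le\delta.
\end{equation}
In particular, $\norm{f^n(x)-x}>\delta$ for all $x\in C$ and all $n\ge1$.
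\end{thm}

Every infinite-dimensional Hilbert space is isometric to a space $L_2((0,\infty);E)$. A mapping as in Theorem~\ref{thm:dyn} has no periodic point and no non-empty compact invariant set, since all its orbits are $\delta$-separated.

Our last theorem concerns the exceptional set $\mc{A}$ itself. Barroso and Ferreira~\cite{BF} ask whether the unit ball of every infinite-dimensional Banach space admits, for each $k>1$, a $k$-Lipschitz self-mapping with zero minimal displacement and no fixed point. They also consider the H\"older version, and they construct such mappings in spaces with a spreading basis. See \cite{AA} for recent examples in which all iterates are controlled.

\begin{thm}\label{thm:inside}
Under the hypotheses of Theorem~\ref{thm:main}, the mappings without a fixed point are dense in $\mc{A}$. Nevertheless, the typical element of the complete metric space $\mc{A}$ has exactly one fixed point.
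\end{thm}

In particular, the question of \cite{BF} has a positive answer on every non-compact $C$. Bare existence can be deduced quickly from \cite{LS}, so the contribution here is the density.

Our method comes from Dymond~\cite[Section~3]{Dymond}. There a mapping is made constant near each point of a separated set by means of a radial flattening. This costs little in the Lipschitz constant, and the flat pieces leave room to insert a prescribed local behaviour. The same device is applied to differentiability in \cite{DM}. It cannot be used directly for Question~\ref{q:main}, because the points which $f$ almost fixes need not lie near a separated set, and all of them must be treated at once. We therefore flatten the \emph{displacement} $f-\id$, which sends all these points into one small ball. The mapping then equals the identity on the whole troublesome set. As $k>1$, there is room on that set to insert a mapping of Lin--Sternfeld type. For Theorem~\ref{thm:dyn} we instead flatten $f$ along the tail of each function $x\in L_p$ and insert a shift. Apart from Schauder's theorem and the area formula, both used only for Theorem~\ref{thm:tri}\eqref{tri:b}, the proofs are elementary.

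\section{Preliminaries and Notation.}
\subsection{General notation.}
Throughout, $X$ is a real Banach space, $C\subseteq X$ is closed, bounded and convex, and $D:=\diam C>0$. Open and closed balls are written $B(x,r)$ and $\overline{B}(x,r)$. The set of fixed points of $f$ is $\Fix(f)$. When two points $x,y$ are under discussion we abbreviate $\Delta x:=x-y$ and $\Delta f:=f(x)-f(y)$.

We write $\lip(f)$ for the Lipschitz constant of $f$ and put
\begin{equation*}
\lip(f,x):=\limsup_{y\to x}\frac{\norm{f(y)-f(x)}}{\norm{y-x}}.
\end{equation*}
We use the standard fact that a mapping on a convex set with $\lip(f,x)\le k$ at every point is $k$-Lipschitz.

\subsection{Spaces of mappings with a given modulus.}
The metric space $\mc{M}_\omega$ is complete. The function $\disp$ is $1$-Lipschitz on it, so $\mc{A}$ is closed. For $f\in\mc{M}_\omega$, $x_0\in C$ and $\sigma\in(0,1)$ we put
\begin{equation}\label{eq:fsigma}
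f_\sigma:=(1-\sigma)f+\sigma x_0.
\end{equation}
Then $f_\sigma\in\mc{M}_{(1-\sigma)\omega}$ and $\supnorm{f_\sigma-f}\le\sigma D$.

\begin{lemma}\label{lemma:Gdelta}
Let $\mc{W}$ consist of those $f\in\mc{A}$ for which every sequence $(x_n)$ in $C$ with $\norm{f(x_n)-x_n}\to0$ converges. Then $\mc{W}$ is a relatively $G_\delta$ subset of $\mc{A}$, and each of its elements has exactly one fixed point.
\end{lemma}
\begin{proof}
For $f\in\mc{A}$ and $\delta>0$ the set $Z_\delta(f):=\set{x\in C\colon\norm{f(x)-x}\le\delta}$ is closed and non-empty. By interlacing sequences we see that $f\in\mc{W}$ if and only if $\diam Z_\delta(f)\to0$ as $\delta\to0$. In that case $\Fix(f)=\bigcap_{\delta>0}Z_\delta(f)$ is a single point. Finally, $\supnorm{h-f}\le\delta/2$ implies $Z_{\delta/2}(h)\subseteq Z_\delta(f)$. So for each $n$ the condition that $\diam Z_\delta(f)<1/n$ for some $\delta>0$ is open in $\mc{A}$.
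\end{proof}

\subsection{Porosity.}\label{subsec:porous}
Let $\theta\in(0,1]$. A subset $P$ of a metric space $(M,d)$ is \emph{$t^\theta$-lower porous at} $q\in M$ if there are $\varepsilon_0,\beta>0$ with the following property: for each $\varepsilon\in(0,\varepsilon_0)$ some $q'\in M$ satisfies
\begin{equation*}
d(q,q')\le\varepsilon\qquad\text{and}\qquad B(q',\beta\varepsilon^{1/\theta})\cap P=\emptyset.
\end{equation*}
The set is \emph{$t^\theta$-lower porous} if this holds at all of its points, and \emph{lower porous} if we may take $\theta=1$. Such sets are nowhere dense. These notions belong to the hierarchy of $\phi$-porosity described in \cite{Zajicek} and \cite[Subsection~2.3]{Dymond}.

If $\disp(g)>0$, then $B(g,\disp(g))$ does not meet $\mc{A}$. To prove porosity of $\mc{A}$ it is therefore enough to approximate a given mapping by one whose minimal displacement is large in terms of the error. Our constants $\varepsilon_0,\beta$ will not depend on the given mapping.

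\subsection{Discussion of Theorems~\ref{thm:main} and \ref{thm:dyn}.}
No assumption is made in Theorem~\ref{thm:main} on the geometry of the norm or on the interior of $C$. For H\"older moduli $\omega(t)=\lambda t^\alpha$, $0<\alpha<1$, the slope is infinite. The theorem then applies with every $\theta<1$, however small $\lambda$ may be.

Two refinements are not settled here. We do not know whether the exponent in Theorem~\ref{thm:main}\eqref{main:a} can be improved in general, and our proof of Theorem~\ref{thm:dyn} depends on the structure of $L_p$.

\begin{quest}
Let $C$ be non-compact and $k>1$. Is $\mc{A}$ a lower porous subset of $\mc{M}_k$ in every Banach space? Is the typical element of $\mc{M}_k$ always free of periodic points?
\end{quest}

\section{Perturbation of Lipschitz mappings.}\label{sec:perturb}
This section contains the constructions. The first lemma flattens the displacement of $f$ and inserts, on the flat part, a small multiple of the displacement of another mapping $G$.

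\begin{lemma}\label{lemma:flat}
Let $a>0$ and $\eta\in(0,1)$, let $f,G\colon C\to C$ satisfy $\supnorm{G-f}\le a/2$, and let $\mu\colon[a,\infty)\to[0,1]$ be non-increasing with $\mu(a)=1$. Put
\begin{equation*}
\rho(x):=\max\set{a,\norm{f(x)-x}},\qquad j:=(1-\eta)\id+\eta G,
\end{equation*}
and define $g\colon C\to C$ by
\begin{equation*}
g(x):=\bigl(1-\mu(\rho(x))\bigr)f(x)+\mu(\rho(x))\,j(x).
\end{equation*}
Then the following hold for $x,y\in C$.
\begin{enumerate}[(i)]
\item\label{flat1} $\norm{g(x)-f(x)}\le\rho(x)\mu(\rho(x))$.
\item\label{flat2} If $\norm{G(x)-x}\le a/2$, then $g(x)-x=\eta(G(x)-x)$. Otherwise $\norm{g(x)-x}\ge\eta a/2$.
\item\label{flat3} If $\rho(x)\le\rho(y)$ and $m:=\mu(\rho(y))$, then $\rho(y)-\rho(x)\le\norm{\Delta x}+\norm{\Delta f}$ and
\begin{equation*}
\norm{\Delta g}\le(1-m)\norm{\Delta f}+m\norm{\Delta j}+\rho(x)\bigl(\mu(\rho(x))-m\bigr).
\end{equation*}
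\end{enumerate}
\end{lemma}
\begin{remark*}
For $\eta=0$ and $\mu(r)=a/r$ the formula reads $g-\id=\Phi\circ(f-\id)$ with $\Phi(v)=\max\set{0,1-a/\norm{v}}v$. This is the flattening of \cite[Lemma~3.1]{Dymond} with outer radius $\infty$. We shall need profiles $\mu$ which decay more slowly.
\end{remark*}
\begin{proof}
The values of $g$ are convex combinations of points of $C$. We have
\begin{equation}\label{eq:jf}
\norm{j(x)-f(x)}\le(1-\eta)\norm{x-f(x)}+\eta a/2\le\rho(x),
\end{equation}
which gives \eqref{flat1}.

If $\norm{f(x)-x}\le a$, then $g(x)=j(x)$, so $g(x)-x=\eta(G(x)-x)$. This covers all $x$ with $\norm{G(x)-x}\le a/2$, and it gives $\norm{g(x)-x}>\eta a/2$ for the other points of this kind. If $\norm{f(x)-x}>a$, write $\mu_x:=\mu(\rho(x))$ and $\lambda:=1-\mu_x+\mu_x\eta$. Then $\lambda\ge\eta\ge\mu_x\eta$ and
\begin{equation*}
g(x)-x=\lambda(f(x)-x)+\mu_x\eta(G(x)-f(x)).
\end{equation*}
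Hence $\norm{g(x)-x}\ge\lambda a-\lambda a/2\ge\eta a/2$. This proves \eqref{flat2}.

The first inequality in \eqref{flat3} is the triangle inequality. The second follows from \eqref{eq:jf} and the identity
\begin{equation*}
\Delta g=(1-m)\Delta f+m\Delta j+\bigl(\mu(\rho(x))-m\bigr)\bigl(j(x)-f(x)\bigr).\qedhere
\end{equation*}
\end{proof}

Whenever $\kappa>1$ and $0<\theta<\frac{\kappa-1}{\kappa+1}$ are given, we fix $k\in(1,\kappa)$ and $\tau>0$ such that
\begin{equation}\label{eq:ktau}
\frac{1+\theta}{k}+\theta<1\qquad\text{and}\qquad\omega(t)\ge kt\quad\text{for }t\in[0,\tau].
\end{equation}
This is possible because the first condition is equivalent to $\theta<\frac{k-1}{k+1}$. For $\sigma\in(0,1)$ we define $a(\sigma)\in(0,D)$ by
\begin{equation}\label{eq:asigma}
a(\sigma)^\theta D^{1-\theta}=\sigma\min\set{D,\omega(\tau)/2}.
\end{equation}
We say that $G\colon C\to C$ is \emph{$L$-controlled} if $\norm{\Delta G}\le L\omega(\norm{\Delta x})$ whenever $\norm{\Delta x}\le\tau$. By \eqref{eq:ktau}, every $L$-Lipschitz mapping is $L$-controlled.

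The next lemma says that a fixed point set which can be produced by a perturbation with a large constant $L$ can also be produced inside $\mc{M}_\omega$.

\begin{lemma}\label{lemma:transfer}
For every $L>0$ there is $\eta=\eta(L,k,\theta)\in(0,1)$ with the following property. Let $f\in\mc{M}_\omega$, $x_0\in C$, $\sigma\in(0,1)$ and $a:=a(\sigma)$, and let $G\colon C\to C$ be $L$-controlled with $\supnorm{G-f_\sigma}\le a/2$. Then there is $g\in\mc{M}_\omega$ which satisfies $\supnorm{g-f}\le2\sigma D$ and Lemma~\ref{lemma:flat}\eqref{flat2}. In particular,
\begin{equation*}
\Fix(g)=\Fix(G)\qquad\text{and}\qquad\disp(g)\ge\eta\min\set{\disp(G),a/2}.
\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{eq:ktau} we may choose $\eta\in(0,1)$ with $\frac{1+\theta}{k}+\theta+\eta L\le1$. Let $g$ be given by Lemma~\ref{lemma:flat} applied to $f_\sigma$, $G$ and $\mu(r):=(a/r)^\theta$. As $\rho\le D$, part \eqref{flat1} and \eqref{eq:asigma} give
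\begin{equation}\label{eq:close}
\supnorm{g-f_\sigma}\le a^\theta D^{1-\theta}=\sigma\min\set{D,\omega(\tau)/2}.
\end{equation}
Thus $\supnorm{g-f}\le2\sigma D$, and it remains to check that $g\in\mc{M}_\omega$.

Let $x,y\in C$ with $\rho(x)\le\rho(y)$, and put $t:=\norm{x-y}$. If $t>\tau$, then \eqref{eq:close} yields
\begin{equation*}
\norm{\Delta g}\le(1-\sigma)\omega(t)+\sigma\omega(\tau)\le\omega(t).
\end{equation*}
Suppose that $t\le\tau$ and put $m:=\mu(\rho(y))$. The inequality $s^\theta-1\le\theta(s-1)$ gives
\begin{equation*}
\rho(x)\bigl(\mu(\rho(x))-m\bigr)=m\rho(x)\left(\Bigl(\frac{\rho(y)}{\rho(x)}\Bigr)^\theta-1\right)\le m\theta\bigl(\rho(y)-\rho(x)\bigr)\le m\theta\bigl(t+\omega(t)\bigr).
\end{equation*}
Moreover $\norm{\Delta j}\le t+\eta L\omega(t)$ and $t\le\omega(t)/k$. By Lemma~\ref{lemma:flat}\eqref{flat3},
\begin{equation*}
\norm{\Delta g}\le(1-m)\omega(t)+m\left(\frac{1+\theta}{k}+\theta+\eta L\right)\omega(t)\le\omega(t).\qedhere
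\end{equation*}
\end{proof}

We now need suitable mappings $G$. The following is the theorem of Lin and Sternfeld~\cite{LS}, in a form in which the mapping is defined on all of $X$. We give a direct proof. As in \cite{Klee,LS}, it is based on a shift along an infinite polygonal path.

\begin{lemma}\label{lemma:LS}
If $C$ is not compact, there are a Lipschitz mapping $u\colon X\to C$ and $c\in(0,D]$ such that $\norm{u(w)-w}\ge c$ for all $w\in X$.
\end{lemma}
\begin{proof}
The set $C$ is bounded but not totally bounded. So there is $r>0$ such that $C$ is not contained in the $r$-neighbourhood of any finite-dimensional affine subspace. Choose $x_0,x_1,\dots\in C$ with $\dist(x_{n+1},A_n)\ge r$, where $A_n$ is the affine hull of $x_0,\dots,x_n$. Define a $D$-Lipschitz path $\gamma\colon\R\to C$ by requiring that $\gamma=x_0$ on $(-\infty,0]$, that $\gamma(n)=x_n$, and that $\gamma$ is affine on each $[n,n+1]$. Put $\Gamma:=\gamma(\R)$.

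For $n\ge1$ and $\lambda\in[0,1)$, the point $\gamma(n+\lambda)$ has distance at least $\lambda r$ from $A_n\supseteq A_{n-1}$, and distance at least $r-\lambda D$ from $A_{n-1}$. The larger of these two numbers is at least $b:=r^2/(r+D)$. Hence
\begin{equation}\label{eq:road}
\dist\bigl(\gamma(t),\conv\gamma((-\infty,t-2])\bigr)\ge b\qquad\text{for all }t\ge2.
\end{equation}

Put $c:=b/48$, $d(w):=\dist(w,\Gamma)$ and $U:=\set{w\in X\colon d(w)<4c}$. For $w\in U$ define
\begin{equation*}
s(w):=\inf\set{t+\frac{12}{b}\norm{w-\gamma(t)}\colon t\ge0,\ \norm{w-\gamma(t)}<\frac b2},
\end{equation*}
and choose $t_w\ge0$ with $\norm{w-\gamma(t_w)}<4c=b/12$. By \eqref{eq:road}, every $t$ competing in the infimum satisfies $t>t_w-2$. Therefore
\begin{equation}\label{eq:sw}
t_w-2\le s(w)<t_w+1.
\end{equation}
Competitors with $\norm{w-\gamma(t)}\ge b/4$ give values above $t_w+1$ and may be discarded. The remaining ones also compete for every $w'\in U$ with $\norm{w'-w}\le b/4$. By symmetry, $\abs{s(w')-s(w)}\le\frac{12}{b}\norm{w'-w}$ for all such pairs.

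Let $\alpha$ equal $4$ on $[0,c]$ and $-3$ on $[2c,\infty)$. Let $\beta$ equal $0$ on $[0,2c]$ and $1$ on $[3c,\infty)$. Extend both functions affinely over the remaining intervals. Define $u(w):=x_0$ for $w\notin U$ and
\begin{equation*}
u(w):=\bigl(1-\beta(d(w))\bigr)\,\gamma\bigl(s(w)+\alpha(d(w))\bigr)+\beta(d(w))\,x_0\qquad\text{for }w\in U.
\end{equation*}
The quantity $\lip(u,w)$ is bounded on $U$, and $u$ is constant on the open set $\set{d>3c}$. So $u$ is Lipschitz. To estimate $\norm{u(w)-w}$ we distinguish three cases.

If $d(w)\le c$, then $u(w)=\gamma(t)$ with $t\ge t_w+2$, by \eqref{eq:sw}. Hence \eqref{eq:road} gives $\norm{u(w)-w}\ge b-4c\ge c$.

If $c<d(w)\le2c$ or $d(w)\ge4c$, then $u(w)\in\Gamma$, so $\norm{u(w)-w}\ge d(w)\ge c$.

If $2c<d(w)<4c$, then $u(w)\in\conv\gamma((-\infty,t_w-2])$, by \eqref{eq:sw}. For $t_w\le2$ this means that $u(w)=x_0\in\Gamma$, and we conclude as in the second case. For $t_w>2$ we obtain $\norm{u(w)-w}\ge b-4c$ from \eqref{eq:road}.

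Taking $w\in C$ shows that $c\le D$.
\end{proof}

For non-compact $C$ we fix $u$ and $c$ as in Lemma~\ref{lemma:LS} and write $\Lambda:=\lip(u)$.

\begin{lemma}\label{lemma:G}
Suppose that $C$ is not compact. For every $f\colon C\to C$ and $a\in(0,D]$ there is $G\colon C\to C$ such that
\begin{equation*}
\supnorm{G-f}\le\frac a2,\qquad\disp(G)\ge\frac{ca}{2D},\qquad\norm{\Delta G}\le\norm{\Delta f}+\Lambda\bigl(\norm{\Delta x}+\norm{\Delta f}\bigr).
\end{equation*}
\end{lemma}
\begin{proof}
Put $t:=a/(2D)$ and
\begin{equation*}
w(x):=\frac{x-(1-t)f(x)}{t},\qquad G(x):=(1-t)f(x)+t\,u(w(x)).
\end{equation*}
Then $G(x)\in C$ and $G(x)-x=t\bigl(u(w(x))-w(x)\bigr)$. The three estimates follow at once.
\end{proof}

In a Hilbert space, room can be made near the almost fixed points at a smaller cost. We move the points of the graph of $f$ in both coordinates, in the spirit of Minty's change of variables~\cite{Minty}.

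\begin{lemma}\label{lemma:hilbert}
Let $X$ be a Hilbert space, let $k>1$ and put $k_1:=\bigl(k^2-(k-1)^2/160\bigr)^{1/2}\in(1,k)$. For every $f\in\mc{M}_k$ and $\varepsilon>0$ there is $f_1\in\mc{M}_k$ with $\supnorm{f_1-f}\le\varepsilon/5$ whose restriction to $\set{z\in C\colon\norm{f_1(z)-z}\le\varepsilon/2}$ is $k_1$-Lipschitz.
\end{lemma}
\begin{proof}
Let $\pi$ and $\Pi$ be the nearest point projections onto $C$ and onto $\overline{B}(0,\varepsilon)$. Both are non-expansive, and $\langle v-v',\Pi v-\Pi v'\rangle\ge\norm{\Pi v-\Pi v'}^2$ for all $v,v'\in X$. Extend $f$ to $X$ as $f\circ\pi$ and put
\begin{equation*}
F:=\id-f,\qquad P:=\Pi\circ F,\qquad\Xi:=\id+\frac{P}{10k^2},\qquad\Theta:=f+\frac{P}{10}.
\end{equation*}
Since $\lip(\Xi-\id)\le\frac{1+k}{10k^2}\le\frac15$, the mapping $\Xi$ is a bijection of $X$ with $\lip(\Xi)\le2$. For $x,y\in X$ let $Q:=k^2\norm{\Delta x}^2-\norm{\Delta f}^2\ge0$. Expanding the squares gives
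\begin{equation}\label{eq:form}
k^2\norm{\Delta\Xi}^2-\norm{\Delta\Theta}^2=Q+\frac15\langle\Delta F,\Delta P\rangle-\frac{1-k^{-2}}{100}\norm{\Delta P}^2\ge Q+\frac{1}{10}\norm{\Delta P}^2.
\end{equation}
So the restriction $f_1$ of $\pi\circ\Theta\circ\Xi^{-1}$ to $C$ belongs to $\mc{M}_k$. If $z=\Xi(x)\in C$, then $\norm{z-x}\le\varepsilon/(10k^2)$ and
\begin{equation*}
\norm{f_1(z)-f(z)}\le\norm{\Theta(x)-f(z)}\le\frac{\varepsilon}{10}+k\norm{z-x}\le\frac\varepsilon5.
\end{equation*}
If in addition $\norm{f_1(z)-z}\le\varepsilon/2$, then $\norm{F(x)}\le\frac\varepsilon2+\frac\varepsilon5+(1+k)\norm{z-x}<\varepsilon$, so $P(x)=F(x)$.

Consider two such points $\Xi(x)$ and $\Xi(y)$. If $\norm{\Delta f}\ge\frac{k+1}{2}\norm{\Delta x}$, then $\norm{\Delta P}=\norm{\Delta F}\ge\frac{k-1}{2}\norm{\Delta x}$. Otherwise $Q\ge\frac{(k-1)^2}{4}\norm{\Delta x}^2$. In both cases the right-hand side of \eqref{eq:form} is at least
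\begin{equation*}
\frac{(k-1)^2}{40}\norm{\Delta x}^2\ge\frac{(k-1)^2}{160}\norm{\Delta\Xi}^2.
\end{equation*}
Hence $\norm{\Delta\Theta}\le k_1\norm{\Delta\Xi}$, as required.
\end{proof}

The last lemma provides the flattening for Theorem~\ref{thm:dyn}. Let $I:=(-1,\infty)$. For a Banach space $Y$ and $z\in L_p(I;Y)$, put
\begin{equation*}
T_z(s):=\left(\int_s^\infty\norm{z(r)}^p\,dr\right)^{1/p},\qquad s\ge-1.
\end{equation*}
This function is continuous and non-increasing, it tends to zero at infinity, and $\abs{T_z-T_{z'}}\le\norm{z-z'}$.

\begin{lemma}\label{lemma:tail}
Let $1<p<\infty$ and $\nu>0$. There are $R>1$ and a smooth function $\xi\colon[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[R,\infty)$, with the following property. For $t>0$, any Banach space $Y$ and $z\in L_p(I;Y)$, put
\begin{equation*}
m_{t,z}(s):=\xi(T_z(s)/t),\qquad P_tz:=m_{t,z}\,z.
\end{equation*}
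Then $\norm{P_tz}\le Rt$, and all $z'$ sufficiently close to $z$ satisfy
\begin{equation}\label{eq:tail}
\norm{P_tz'-P_tz-m_{t,z}(z'-z)}\le\nu\norm{z'-z}.
\end{equation}
\end{lemma}
\begin{proof}
Take a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\xi(r):=\chi(N^{-1}\log r)$ and $R:=e^N$. Since $p>1$, we may choose $N$ so large that
\begin{equation}\label{eq:capacity}
\int_0^\infty\abs{\xi'(r)}^p\,pr^{p-1}\,dr=pN^{1-p}\int_0^1\abs{\chi'}^p\le(\nu/2)^p.
\end{equation}
The function $T_z^p$ is absolutely continuous with derivative $-\norm{z(\cdot)}^p$. So every continuous $\varphi$ satisfies
\begin{equation}\label{eq:cov}
\int_I\varphi(T_z(s))\norm{z(s)}^p\,ds=\int_0^{\norm{z}}\varphi(r)\,pr^{p-1}\,dr.
\end{equation}
Taking $\varphi(r)=\xi(r/t)^p$ gives $\norm{P_tz}\le Rt$. Now let $h:=\norm{z'-z}\to0$. As $\xi'$ is uniformly continuous,
\begin{equation*}
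\abs{m_{t,z'}-m_{t,z}}\le\bigl(t^{-1}\abs{\xi'(T_z/t)}+o(1)\bigr)h
\end{equation*}
uniformly on $I$. The left-hand side of \eqref{eq:tail} equals $\norm{(m_{t,z'}-m_{t,z})z'}$. By \eqref{eq:capacity} and \eqref{eq:cov} it is at most $(\nu/2+o(1))h$.
\end{proof}

\section{Porosity and typical behaviour.}
We now deduce the four theorems from the lemmas of Section~\ref{sec:perturb}.

\subsection{Proving Theorem~\ref{thm:main}.}
\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main:a}]
Let $f\in\mc{M}_\omega$ and $\varepsilon\in(0,D)$. Put $\sigma:=\varepsilon/(2D)$ and $a:=a(\sigma)$, and fix any $x_0\in C$. Let $G$ be given by Lemma~\ref{lemma:G} applied to $f_\sigma$ and $a$. By \eqref{eq:ktau}, $G$ is $(1+2\Lambda)$-controlled. Lemma~\ref{lemma:transfer} provides $g\in\mc{M}_\omega$ with
\begin{equation*}
\supnorm{g-f}\le\varepsilon\qquad\text{and}\qquad\disp(g)\ge\frac{\eta ca}{2D},
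\end{equation*}
where $\eta$ does not depend on $f$ or $\varepsilon$. By \eqref{eq:asigma}, the last quantity equals $\beta\varepsilon^{1/\theta}$ for a constant $\beta=\beta(C,\omega,\theta)>0$. The ball $B(g,\beta\varepsilon^{1/\theta})$ therefore misses $\mc{A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main:b}]
Let $f\in\mc{M}_k$ and $\varepsilon\in(0,D)$, and take $k_1$ and $f_1$ from Lemma~\ref{lemma:hilbert}. Put
\begin{equation*}
N:=\frac{1+k}{k-k_1},\qquad a:=\frac{e^{-N}\varepsilon}{4},\qquad\mu(r):=\max\set{0,1-\frac1N\log\frac ra}.
\end{equation*}
Let $G$ be given by Lemma~\ref{lemma:G} applied to $f_1$ and $a$. Then $\lip(G)\le L:=k+\Lambda(1+k)$. Put $\eta:=(k_1-1)/L$ and let $g$ be given by Lemma~\ref{lemma:flat} applied to $f_1$, $G$ and $\mu$. Note that $\lip(j)\le k_1$.

On the relatively open set $\set{\rho>\varepsilon/4}$ we have $g=f_1$. If $x,y$ lie in the relatively open set $\set{\rho<\varepsilon/2}$ and $\rho(x)\le\rho(y)$, then Lemma~\ref{lemma:flat}\eqref{flat3} gives
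\begin{equation*}
\norm{\Delta g}\le k_1\norm{\Delta x}+\frac{\rho(x)}{N}\log\frac{\rho(y)}{\rho(x)}\le k_1\norm{\Delta x}+\frac{\rho(y)-\rho(x)}{N}\le k\norm{\Delta x}.
\end{equation*}
These two sets cover $C$, so $g\in\mc{M}_k$. Parts \eqref{flat1} and \eqref{flat2} of Lemma~\ref{lemma:flat} give
\begin{equation*}
\supnorm{g-f}\le\frac\varepsilon4+\frac\varepsilon5\qquad\text{and}\qquad\disp(g)\ge\frac{\eta ca}{2D}=\frac{\eta ce^{-N}}{8D}\,\varepsilon.\qedhere
\end{equation*}
\end{proof}

\subsection{Proving Theorem~\ref{thm:tri}.}
We use the following consequence of the area formula \cite[3.2.3]{Federer}. If $Q\subseteq\R^n$ is compact and $w\colon Q\to\R^n$ is Lipschitz, then $w^{-1}(q)$ is finite for Lebesgue almost every $q\in\R^n$.

\begin{lemma}\label{lemma:finite}
Suppose that $C$ is compact. Every continuous $f\colon C\to C$ is a uniform limit of Lipschitz mappings $C\to C$ with finitely many fixed points.
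\end{lemma}
\begin{proof}
Cover $C$ by finitely many small balls $B(z_i,\delta)$ with $z_i\in C$, and take a subordinate Lipschitz partition of unity $(\varphi_i)$ on $C$. The Lipschitz mapping $G_1:=\sum_i\varphi_if(z_i)$ is uniformly close to $f$ and takes values in the polytope $Q:=\conv\set{f(z_i)}\subseteq C$. For small $t>0$, the formula $w(x):=(x-(1-t)G_1(x))/t$ defines a Lipschitz mapping of $Q$ into its affine hull. Choose $q\in Q$ such that $w^{-1}(q)$ is finite. The mapping $(1-t)G_1+tq$ takes values in $Q$, and its set of fixed points is $w^{-1}(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Part~\eqref{tri:c} follows from Theorem~\ref{thm:main}.

If $\kappa\le1$, then $\omega(t)\le t$ by concavity. Each $f_\sigma$ is then a strict contraction. It belongs to $\mc{A}$ and satisfies $\sigma\norm{x-y}\le\norm{f_\sigma(x)-x}+\norm{f_\sigma(y)-y}$, so it belongs to $\mc{W}$. Hence $\mc{W}$ is dense in $\mc{M}_\omega$ and $\mc{A}=\mc{M}_\omega$. Now \eqref{tri:a} follows from Lemma~\ref{lemma:Gdelta}.

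For \eqref{tri:b}, let $\mc{U}_n$ consist of those $h\in\mc{M}_\omega$ for which $\Fix(h)$ can be covered by $m$ open balls of a common radius $r<1/n$, where $mr^{1/n}<1/n$ and each ball contains at least two fixed points of $h$. If $h\in\bigcap_n\mc{U}_n$, then $\Fix(h)$ is compact and non-empty, has no isolated points and has Hausdorff dimension zero. It is therefore a Cantor set. So it suffices to show that each $\mc{U}_n$ has dense interior.

Fix an admissible $\theta$ and $x_0\in C$. Let $f\in\mc{M}_\omega$, $\sigma\in(0,1)$ and $a:=a(\sigma)$. By Lemma~\ref{lemma:finite} and Schauder's theorem, there is a Lipschitz $G_0\colon C\to C$ with $\supnorm{G_0-f_\sigma}\le a/4$ and $\Fix(G_0)=\set{p_1,\dots,p_m}$, where $m\ge1$. Choose $r\in(0,1/n)$ with
\begin{equation*}
mr^{1/n}<1/n\qquad\text{and}\qquad(1+\lip(G_0))r\le a/4.
\end{equation*}
Pick points $p_i'\in C\cap B(p_i,r/2)$ so that the set $S:=\set{p_1,p_1',\dots,p_m,p_m'}$ has $2m$ elements. Then pick $s\in(0,r/4)$ so that the balls $\overline{B}(p,2s)$, $p\in S$, are disjoint. Define $G:=G_0$ outside these balls and
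\begin{equation*}
G(x):=(1-\chi_p(x))G_0(x)+\chi_p(x)p,\qquad\chi_p(x):=\min\set{1,2-\norm{x-p}/s},
\end{equation*}
for $x\in C\cap\overline{B}(p,2s)$ and $p\in S$. Then $G$ is Lipschitz. For $p\in\set{p_i,p_i'}$ and $x\in C\cap\overline{B}(p,2s)$ we have $\norm{x-p_i}<r$, and so $\norm{G_0(x)-p}\le\lip(G_0)r+r\le a/4$. Thus $\supnorm{G-f_\sigma}\le a/2$ and $\Fix(G)\subseteq\bigcup_iB(p_i,r)$.

Lemma~\ref{lemma:transfer} gives $g\in\mc{M}_\omega$ with $\supnorm{g-f}\le2\sigma D$ and $\Fix(g)=\Fix(G)$. As $s\le a/2$, it also gives $g(x)=x+\eta(p-x)$ on $C\cap\overline{B}(p,s)$ for each $p\in S$. Consequently, every $h\in\mc{M}_\omega$ with $\supnorm{h-g}<\eta s$ maps each set $C\cap\overline{B}(p,s)$ into itself, and has a fixed point there by Schauder's theorem. By compactness, $\norm{g(x)-x}$ is bounded away from zero on $C\setminus\bigcup_iB(p_i,r)$. So $\Fix(h)\subseteq\bigcup_iB(p_i,r)$ for all $h$ close enough to $g$. Hence $g$ is an interior point of $\mc{U}_n$, and $\sigma$ was arbitrary.
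\end{proof}

\subsection{Proving Theorem~\ref{thm:dyn}.}
The mapping which we insert is a version of Kakutani's shift~\cite{Kakutani}. Cutting a function according to the size of its tail is a known device in the construction of retractions onto spheres; see \cite{GK}. The new point is to do so without exceeding the given Lipschitz constant.

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
The set of $f\in\mc{M}_k$ which satisfy \eqref{eq:lyap} for some $\delta$ and $V$ is open, because \eqref{eq:lyap} passes, with $\delta/2$ in place of $\delta$, to all mappings within $\delta/2$ of $f$. If such an $f$ had $\norm{f^n(x)-x}\le\delta$, then \eqref{eq:lyap} would give $V(x)\ge V(f^{n-1}(x))+1\ge V(x)+n$. This proves the last assertion. It remains to prove density.

We regard $X=L_p((0,\infty);E)$ as the space of those functions in $L_p(I;E)$ which vanish on $(-1,0)$. Fix $e\in L_p(I;E)$ of norm one which vanishes on $(0,\infty)$. Let $Y:=E\oplus_pE$, and write elements of $L_p(I;Y)$ as pairs $w=(w_1,w_2)$. Define a linear isometry $J\colon L_p(I;Y)\to X$ by
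\begin{equation*}
(Jw)(2n+s):=w_1(n-1+s),\qquad(Jw)(2n+1+s):=w_2(n-1+s)
\end{equation*}
for $n=0,1,2,\dots$ and $s\in(0,1)$. It moves each piece of $w$ to the right by at least one. Hence, for $s\in I$,
\begin{equation}\label{eq:J}
T_{Jw}(s+1)\ge T_w(s),\qquad\text{and $Jw$ vanishes on $(-1,s)$ if $w$ does.}
\end{equation}

Let $f\in\mc{M}_k$, and let $\sigma\in(0,1)$ be so small that $k_0:=(1-\sigma)k>1$. Put $\nu:=\sigma/(9k)$ and take $R$, $m_{t,z}$ and $P_t$ from Lemma~\ref{lemma:tail}. Choose $t_1>0$ so small that $t_2:=Rt_1$ satisfies $3kRt_2\le\sigma$. Define the linear operator $S(w_1,w_2):=(k_0w_1,\nu w_2)$, which has norm $k_0$. For $x\in C$ the point $x-P_{t_2}x=(1-m_{t_2,x})x$ lies in $C$, so we may put
\begin{gather*}
y:=(1-\sigma)f(x-P_{t_2}x),\qquad z:=(x+e,\,y),\\
g(x):=y-(P_{t_2}z)_2+JSP_{t_1}z\in X.
\end{gather*}
Lemma~\ref{lemma:tail} gives
\begin{equation*}
\norm{g(x)-(1-\sigma)f(x)}\le k_0Rt_2+Rt_2+k_0Rt_1\le\sigma.
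\end{equation*}
So $g$ maps $C$ into $C$ and $\supnorm{g-f}\le2\sigma$.

\emph{The Lipschitz constant of $g$.} Fix $x\in C$ and let $Z:=\set{s\in I\colon T_z(s)<t_2}$, an interval which is unbounded to the right. Since $T_x\le T_z$,
\begin{equation}\label{eq:Z}
m_{t_2,x}=m_{t_2,z}=1\text{ on }Z,\qquad m_{t_1,z}=0\text{ on }I\setminus Z.
\end{equation}
Let $x'\in C$ be close to $x$, and let $\Delta$ denote increments from $x$ to $x'$. Put $h:=\norm{\Delta x}$. Let $h_0$ and $h_1$ be the norms of the restrictions of $\Delta x$ to $I\setminus Z$ and to $Z$, so that $h_0^p+h_1^p=h^p$. By \eqref{eq:tail} and \eqref{eq:Z},
\begin{equation*}
\norm{\Delta y}\le k_0(h_0+\nu h)\le2kh,\qquad\norm{\Delta z}\le3kh.
\end{equation*}
We may therefore apply \eqref{eq:tail} at $z$ as well, with $t=t_1$ and with $t=t_2$. This shows that $\Delta g$ differs from
\begin{equation*}
(1-m_{t_2,z})\Delta y+J(k_0m_{t_1,z}\Delta x,\,0)
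\end{equation*}
by a function of norm at most $\nu\norm{\Delta z}+k_0\nu\norm{\Delta z}+\nu\norm{\Delta y}\le8k^2\nu h$. By \eqref{eq:J} and \eqref{eq:Z}, the first of the two displayed terms vanishes on $Z$ and the second vanishes off $Z$. Their sum has norm at most
\begin{equation*}
k_0\bigl((h_0+\nu h)^p+h_1^p\bigr)^{1/p}\le k_0(1+\nu)h.
\end{equation*}
Thus $\lip(g,x)\le k_0+9k^2\nu=k$ at every $x\in C$, and $g\in\mc{M}_k$.

\emph{The function $V$.} Put $t:=\nu t_1/k_0$, so that $t<t_1<1$. As $T_{x+e}(-1)\ge1$, we may define
\begin{equation*}
V(x):=\max\set{s\in I\colon T_{x+e}(s)\ge t},\qquad x\in C.
\end{equation*}
Fix $x\in C$. Choose $s^*\in I$ with $T_z(s^*)=t_1$ and put $s_1:=\max\set{V(x),s^*}$. On $(s_1,\infty)$ we have $m_{t_1,z}=m_{t_2,z}=1$. So on this interval $g(x)=JSP_{t_1}z$ and $P_{t_1}z=z$. By \eqref{eq:J},
\begin{equation*}
T_{g(x)}(V(x)+1)\ge T_{g(x)}(s_1+1)\ge T_{Sz}(s_1).
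\end{equation*}
If $s_1=V(x)$, then $T_{Sz}(s_1)\ge k_0T_{x+e}(s_1)=k_0t$. If $s_1=s^*$, then $T_{Sz}(s_1)\ge\nu T_z(s^*)=k_0t$. Put $\delta:=(k_0-1)t$. For every $x'\in C$ with $\norm{x'-g(x)}\le\delta$ we conclude that
\begin{equation*}
T_{x'+e}(V(x)+1)\ge T_{x'}(V(x)+1)\ge k_0t-\delta=t.
\end{equation*}
This means that $V(x')\ge V(x)+1$. So $g$ satisfies \eqref{eq:lyap}, and $\sigma$ may be taken arbitrarily small.
\end{proof}

\subsection{Proving Theorem~\ref{thm:inside}.}
\begin{proof}[Proof of Theorem~\ref{thm:inside}]
Fix an admissible $\theta$. Let $f\in\mc{A}$, $\sigma\in(0,1)$ and $a:=a(\sigma)$. Choose $x_0\in C$ with $\norm{f(x_0)-x_0}<a/2$ and use this point in \eqref{eq:fsigma}. Then $\norm{f_\sigma(x_0)-x_0}<a/2$. So there is $s>0$ such that $\norm{f_\sigma(x)-x}\le a/2$ on $C\cap B(x_0,s)$. Let $G_0$ be given by Lemma~\ref{lemma:G} applied to $f_\sigma$ and $a$.

Suppose that $\psi\colon C\to[0,1]$ is Lipschitz and equals $1$ outside $B(x_0,s)$. The mapping
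\begin{equation*}
G:=(1-\psi)\id+\psi G_0
\end{equation*}
sends $C$ into $C$, is $L$-controlled for some $L$, and satisfies $\supnorm{G-f_\sigma}\le a/2$. Moreover,
\begin{equation*}
\frac{ca}{2D}\,\psi(x)\le\norm{G(x)-x}\le D\psi(x)\qquad\text{for all }x\in C.
\end{equation*}
Lemma~\ref{lemma:transfer} gives $g\in\mc{M}_\omega$ with $\supnorm{g-f}\le2\sigma D$ such that $\Fix(g)=\psi^{-1}(0)$, and such that $\norm{g(x_n)-x_n}\to0$ if and only if $\psi(x_n)\to0$.

The choice $\psi(x):=\min\set{1,\norm{x-x_0}/s}$ yields $g\in\mc{W}$. Hence $\mc{W}$ is dense in $\mc{A}$, and Lemma~\ref{lemma:Gdelta} gives the second assertion.

For the first assertion, note that $C\cap B(x_0,s/2)$ contains a homothetic copy of $C$. It therefore contains a sequence $(y_n)$ with no convergent subsequence. Take
\begin{equation*}
\psi(x):=\min\set{1,\ \inf_{n\in\N}\left(\frac1n+\frac{2\norm{x-y_n}}{s}\right)}.
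\end{equation*}
This function is Lipschitz, equals $1$ outside $B(x_0,s)$ and has no zeros, while $\psi(y_n)\le1/n$. The corresponding mapping $g$ belongs to $\mc{A}$ and has no fixed point.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} A.~Acuaviva and P.~Acuaviva. Mathematical discovery in the wild: AI-guided proofs in Banach space theory. arXiv:2607.17388, 2026.
\bibitem{BD} C.~Bargetz and M.~Dymond. $\sigma$-porosity of the set of strict contractions in a space of non-expansive mappings. \emph{Israel J. Math.}, 214:235--244, 2016.
\bibitem{BRT} C.~Bargetz, S.~Reich and D.~Thimm. Generic properties of nonexpansive mappings on unbounded domains. \emph{J. Math. Anal. Appl.}, 526, 2023.
\bibitem{BF} C.~S. Barroso and V.~Ferreira. Retraction methods and fixed point free maps with null minimal displacements on unit balls. Preprint, 2023.
\bibitem{BS} Y.~Benyamini and Y.~Sternfeld. Spheres in infinite-dimensional normed spaces are Lipschitz contractible. \emph{Proc. Amer. Math. Soc.}, 88:439--445, 1983.
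\bibitem{DBM76} F.~S. De Blasi and J.~Myjak. Sur la convergence des approximations successives pour les contractions non lin\'eaires dans un espace de Banach. \emph{C. R. Acad. Sci. Paris}, 283:185--187, 1976.
\bibitem{DBM89} F.~S. De Blasi and J.~Myjak. Sur la porosit\'e de l'ensemble des contractions sans point fixe. \emph{C. R. Acad. Sci. Paris}, 308:51--54, 1989.
\bibitem{DB} T.~Dom\'inguez Benavides. How many zeros does a continuous function have? \emph{Amer. Math. Monthly}, 93:464--466, 1986.
\bibitem{Dymond} M.~Dymond. Porosity phenomena of non-expansive, Banach space mappings. arXiv preprint, October 2021.
\bibitem{DM} M.~Dymond and O.~Maleva. Extreme non-differentiability of typical Lipschitz mappings. arXiv:2504.04117, 2025.
\bibitem{Federer} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.
\bibitem{Goebel} K.~Goebel. On the minimal displacement of points under Lipschitzian mappings. \emph{Pacific J. Math.}, 45:151--163, 1973.
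\bibitem{GK} K.~Goebel and W.~A. Kirk. \emph{Topics in Metric Fixed Point Theory}. Cambridge University Press, 1990.
\bibitem{Kakutani} S.~Kakutani. Topological properties of the unit sphere of a Hilbert space. \emph{Proc. Imp. Acad. Tokyo}, 19:269--271, 1943.
\bibitem{Klee} V.~L. Klee. Some topological properties of convex sets. \emph{Trans. Amer. Math. Soc.}, 78:30--45, 1955.
\bibitem{LS} P.~K. Lin and Y.~Sternfeld. Convex sets with the Lipschitz fixed point property are compact. \emph{Proc. Amer. Math. Soc.}, 93:633--639, 1985.
\bibitem{Minty} G.~J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.}, 29:341--346, 1962.
\bibitem{Nowak} B.~Nowak. On the Lipschitzian retraction of the unit ball in infinite-dimensional Banach spaces onto its boundary. \emph{Bull. Acad. Polon. Sci.}, 27:861--864, 1979.
\bibitem{Ravasini} D.~Ravasini. Generic uniformly continuous mappings on unbounded hyperbolic spaces. \emph{J. Math. Anal. Appl.}, 538, 2024.
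\bibitem{RZ} S.~Reich and A.~J. Zaslavski. The set of noncontractive mappings is $\sigma$-porous in the space of all nonexpansive mappings. \emph{C. R. Acad. Sci. Paris}, 333:539--544, 2001.
\bibitem{Zajicek} L.~Zaj\'i\v{c}ek. On $\sigma$-porous sets in abstract spaces. \emph{Abstr. Appl. Anal.}, 2005(5):509--534, 2005.
\end{thebibliography}
\end{document}
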